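\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Self-similar sets and spectral synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the question of whether self-similar Cantor sets are sets of spectral
synthesis, as the middle-third Cantor set is by a theorem of Herz. We answer it in the
negative: for every $d\geq 4$ there is a self-similar subset of $\bb{R}^d$ that satisfies
the strong separation condition and fails spectral synthesis. In sufficiently high
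dimension, such a set can be generated by two similarities with the same linear part.
In the opposite direction, we show that if independent errors of Laplace type, however
small, are made at each step of a self-similar construction in $\bb{R}^d$, $d\geq 1$,
then the resulting set is almost surely a set of spectral synthesis. This requires no
arithmetic or separation hypothesis.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s_intro}

Spectral synthesis has been tied to the geometry and the arithmetic of thin sets from
its early days. L. Schwartz \cite{schwartz} discovered that the unit sphere of $\bb{R}^3$
is not a set of synthesis, and P. Malliavin \cite{malliavin} found sets of non-synthesis in
every non-discrete locally compact abelian group. Between these two results came the
theorem of C. S. Herz \cite{herz} that the middle-third Cantor set is a set of synthesis.
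It raises the question of whether self-similarity alone forces synthesis.
The classical test case (see \cite{ks}) is the Cantor set of constant ratio
$$E_{\theta} = \Big\{\sum_{k\geq 1}\epsilon_k\theta^{-k} : \epsilon_k\in\{0,1\}\Big\},
\ \ \ \theta > 2.$$
Y. Meyer \cite{meyer} proved that $E_{\theta}$ is a set of synthesis whenever $\theta$ is
a Pisot number (see also \cite{meyer_book, schreiber}). The proofs of Herz and Meyer use
the arithmetic of $\theta$ to build uniformly bounded linear operators that turn
pseudomeasures on the set into measures on it. To our knowledge, no other value of $\theta$
has been decided, and no self-similar set of non-synthesis has been found in any dimension.

We show here that self-similarity does not force synthesis. For each $d\geq 4$, we
exhibit a family of self-similar Cantor sets in $\bb{R}^d$, generated by homotheties of
ratio $1/N$ with $N$ an integer, almost every member of which fails synthesis. In high
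dimensions the failure occurs even for the direct analogue
$\{\sum_k \epsilon_k L^k v\}$ of $E_{\theta}$, where $L$ is a linear similarity.
We then prove that the failure is unstable. Suppose that each translation in the
construction is subject to an independent random error, as in the model of
T. Jordan, M. Pollicott and K. Simon \cite{jps} and its version with unbounded errors
\cite{jj}. For a class of error distributions that includes the Laplace distributions of
arbitrarily small variance, the limit set is almost surely a set of synthesis. This holds
in all dimensions and for all similarities, and in particular for the perturbations of
every $E_{\theta}$. We do not settle the deterministic question when $d\leq 3$; thus the
case of the unperturbed set $E_{\theta}$, with $\theta$ not a Pisot number, remains open.

The contents of the paper are as follows. Section \ref{s_prel} fixes notation and records
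the form of the Beurling--Pollard method that we need. The examples are constructed in
Section \ref{s_non} (Theorems \ref{th_main1} and \ref{th_two}). They lie on the graph of
a function with an absolutely convergent Fourier expansion, and the obstruction to
synthesis is, as for the sphere, a transversal derivative of a measure.

In Section \ref{s_samp}, we compare the quadratic means of certain linear statistics of a
function $f\in A(\bb{R}^d)$ with respect to two random measures. The comparison holds for
all $f$ at once, which is essential because the functions that vanish on a random set are
themselves random. The proof uses the entropic descent method of W. Burstein, A. Iosevich
and B. Krause \cite{bik}, which comes from the study of the restricted isometry property
of subsampled Fourier matrices (see \cite{rv, hr} for earlier work on that problem).

Section \ref{s_rand} treats the perturbed sets. We show that the Beurling--Pollard integral
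at scale $2^{-k}$ of a function $f$ vanishing on the set is at most a multiple of
$k^2\varepsilon_k^2$, where $\varepsilon_k$ measures the mass of $\hat f$ near the
frequency $2^k$ (Proposition \ref{p_key}). The integrability of $\hat f$ is just enough to
give $\liminf_k k\varepsilon_k = 0$, and synthesis follows (Theorem \ref{th_main2}).
In contrast with the methods of Herz and Meyer, the scales at which $f$ is approximated
depend on $f$.

For background on spectral synthesis we refer to \cite{kahane_abs} and \cite{ks}, and for
the Fourier analysis of random sets to \cite{kahane_rand}.


\section{Preliminaries}\label{s_prel}

We write $e(t) = e^{2\pi i t}$ and $e_{\xi}(x) = e(\xi\cdot x)$, where $t\in\bb{R}$ and
$\xi,x\in\bb{R}^d$. The distance from $t$ to the nearest integer is denoted by $\|t\|$, and
$B(x,r)$ is the closed ball with centre $x$ and radius $r$. The symbol $|X|$ stands for the
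cardinality of $X$ or for its Lebesgue measure, according to the context. For a measure
$\sigma$ we set $\sigma(g) = \int g\, d\sigma$. The letters $C$ and $c$ denote positive
constants whose values may change from line to line.

The Fourier algebra $A(\bb{R}^d)$ consists of the functions
$f = \int \hat f(\xi) e_{\xi}\, d\xi$ with $\hat f\in L^1(\bb{R}^d)$, and is normed by
$\|f\|_A = \|\hat f\|_1$. We identify its dual with $L^{\infty}(\bb{R}^d)$ through
$$\langle S,f\rangle = \int S(\xi)\hat f(\xi)\, d\xi.$$
Given a compact set $E\subseteq\bb{R}^d$, let $I(E)$ be the ideal of all
$f\in A(\bb{R}^d)$ that vanish on $E$, and let $J(E)$ be the closure of the set of all
$f\in A(\bb{R}^d)$ with compact support disjoint from $E$. One calls $E$ a \emph{set of
spectral synthesis} if $I(E) = J(E)$.

A non-empty compact set $E$ is \emph{self-similar} if $E = \cup_{i=1}^m \Psi_i(E)$ for some
contracting similarities $\Psi_1,\dots,\Psi_m$, where $m\geq 2$. If the sets $\Psi_i(E)$
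are pairwise disjoint, the \emph{strong separation condition} is said to hold; in this case
$E$ is a Cantor set.

We will use Hoeffding's lemma \cite{hoeffding}: a random variable $X$ with values in
$[-1,1]$ satisfies
\begin{equation}\label{eq_hl}
\bb{E} e^{tX}\leq e^{t\bb{E}X + t^2/2}, \ \ \ t\in\bb{R}.
\end{equation}
Applied to real and imaginary parts, it shows that the average $X$ of $n$ independent
complex random variables of modulus at most $1$ satisfies
\begin{equation}\label{eq_hi}
\bb{P}\big(|X - \bb{E}X| > t n^{-1/2}\big)\leq 4e^{-t^2/4}, \ \ \ t > 0.
\end{equation}

Fix once and for all a smooth radial function $\phi\geq 0$ on $\bb{R}^d$, supported in
$B(0,1)$, with $\int\phi = 1$, and let $\phi_r(x) = r^{-d}\phi(x/r)$. The following lemma
is a version of the argument of Beurling and Pollard \cite{pollard, kahane_abs}.

\begin{lemma}\label{l_bp}
Let $E\subseteq\bb{R}^d$ be compact and $f\in A(\bb{R}^d)$. If
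$$\liminf_{r\to 0}\ r^{-d}\int_{E + B(0,r)} |f\ast\phi_r|^2\, dx = 0$$
then $f\in J(E)$.
\end{lemma}
\begin{proof}
Let $S\in L^{\infty}(\bb{R}^d)$ annihilate $J(E)$, and set
$$S_r(x) = \langle S,\phi_r(\cdot - x)\rangle
= \int S(\xi)\hat\phi(r\xi)e_{-\xi}(x)\, d\xi.$$
The function $S_r$ is continuous and vanishes off $E + B(0,r)$. By Plancherel's Theorem,
$\|S_r\|_2\leq r^{-d/2}\|S\|_{\infty}\|\phi\|_2$. By Fourier inversion and dominated
convergence,
$$\int S_r\,(f\ast\phi_r)\, dx = \int S(\xi)\hat\phi(r\xi)^2\hat f(\xi)\, d\xi
\to \langle S,f\rangle \ \ \mbox{ as } r\to 0.$$
The Cauchy--Schwarz inequality now gives $\langle S,f\rangle = 0$, and the Hahn--Banach
Theorem completes the proof.
\end{proof}


\section{Self-similar sets of non-synthesis}\label{s_non}

We begin this section with a criterion for the failure of synthesis. It adapts the use of
normal derivatives by Schwartz \cite{schwartz} and Varopoulos \cite{varopoulos} to graphs
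that need not be smooth.

\begin{lemma}\label{l_graph}
Let $F = \sum_{j\geq 1} c_j e_{\xi_j}$, where $\xi_j\in\bb{R}^{d-1}$ and
$\sum_j |c_j| < \infty$. Let $E\subseteq\bb{R}^d$ be a compact set on which
$x_d = F(x_1,\dots,x_{d-1})$, and let $n\in\bb{N}$. If $E$ carries a probability measure
$\mu$ with
$$\sup_{\zeta\in\bb{R}^d} |\zeta_d|^n |\mu(e_{\zeta})| < \infty$$
then there exists $f\in I(E)$ such that $f^n\notin J(E)$. In particular, $E$ is not a set
of spectral synthesis.
\end{lemma}
\begin{proof}
The function $S(\zeta) = (2\pi i\zeta_d)^n\mu(e_{\zeta})$ is bounded, and
$\langle S,g\rangle = \mu(\partial_d^n g)$ for all $g\in C_c^{\infty}(\bb{R}^d)$.
If $g\in A(\bb{R}^d)$ has compact support disjoint from $E$ then so do the smooth functions
$g\ast\phi_r$ for small $r$, and they converge to $g$ in $A(\bb{R}^d)$. Hence $S$
annihilates $J(E)$.

Let $\psi\in C_c^{\infty}(\bb{R}^d)$ be equal to $1$ on a neighbourhood of $E$, let $F_l$
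be the $l$-th partial sum of the series for $F$, and put
$$f_l(x) = \psi(x)\big(x_d - F_l(x_1,\dots,x_{d-1})\big).$$
Multiplication by a character is an isometry of $A(\bb{R}^d)$, so $f_l$ converges in
$A(\bb{R}^d)$ to $f = \psi\cdot(x_d - F)$, which belongs to $I(E)$. Near $E$ we have
$\partial_d^n(f_l^n) = n!$. Therefore
$\langle S,f^n\rangle = \lim_l\langle S,f_l^n\rangle = n!$, and $f^n\notin J(E)$.
\end{proof}

For a finite non-empty set $D\subseteq\bb{Z}^q$ and $v = (v_b)_{b\in D}\in\bb{R}^D$, let
$$\rho(v) = \sup_{\xi\in\bb{R}^q}\Big|\frac{1}{|D|}\sum_{b\in D} e(\xi\cdot b + v_b)\Big|.$$
Then $0\leq\rho\leq 1$, the function $\rho$ is $\bb{Z}^D$-periodic, and
$|\rho(v) - \rho(v')|\leq 2\pi\max_b|v_b - v_b'|$. The next lemma is an instance of the
generic Fourier decay first observed by Erd\H{o}s \cite{erdos}; what matters for us is the
size of the exponent.

\begin{lemma}\label{l_decay}
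Let $q,n\in\bb{N}$ and $s > 2n$. The following holds for all sufficiently large integers
$N$. If $D\subseteq\{0,\dots,N-1\}^q$ and $|D|\geq N^s$ then, for almost every
$h\in[0,1]^D$,
$$\sup_{t\geq 1}\ t^n\prod_{k\geq 1}\rho(N^{-k}th) < \infty.$$
\end{lemma}
\begin{proof}
Fix $l\in\bb{N}$ with $l(s-2n) > q+n+1$. Let $w\in\bb{R}^D$, let $\epsilon$ be uniformly
distributed on $\{0,\dots,N-1\}^D$, and set
$$P(\xi) = \frac{1}{|D|}\sum_{b\in D} e\Big(\xi\cdot b + \frac{w_b+\epsilon_b}{N}\Big).$$
The summands are independent and have mean zero. In the expansion of
$\bb{E}|P(\xi)|^{2l}$, only the terms in which no index occurs exactly once survive; hence
$\bb{E}|P(\xi)|^{2l}\leq C_l|D|^{-l}$. The trigonometric polynomial $P^l$ has at most
$(lN)^q$ terms, so that $\|P\|_{\infty}^{2l}\leq (lN)^q\int_{[0,1]^q}|P|^{2l}$. Thus
\begin{equation}\label{eq_kappa}
\bb{E}\,\rho\Big(\frac{w+\epsilon}{N}\Big)^{2l}\leq\kappa := C_l\, l^q N^{q - sl},
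\ \ \ w\in\bb{R}^D.
\end{equation}
By the choice of $l$, we have $\kappa N^{2ln+n+1} < 1$ for all large $N$. Fix such an
$N\geq 2$.

If $w$ is uniformly distributed on $[0,1)^D$ and independent of $\epsilon$ then
$v = (w+\epsilon)/N$ is uniformly distributed on $[0,1)^D$, and $Nv\equiv w$ modulo
$\bb{Z}^D$. By (\ref{eq_kappa}) and induction on $m$,
\begin{equation}\label{eq_ind}
\int_{[0,1)^D}\prod_{j=0}^{m-1}\rho(N^jv)^{2l}\, dv\leq\kappa^m, \ \ \ m\in\bb{N}.
\end{equation}
Let now $h$ be uniformly distributed on $[0,1]^D$ and
$G_m(t) = \prod_{k=1}^m\rho(N^{-k}th)$. If $t\geq N^m$ then the law of $N^{-m}th$ modulo
$\bb{Z}^D$ has density at most $2^{|D|}$. By (\ref{eq_ind}) and Markov's inequality,
$$\bb{P}\big(G_m(t) > N^{-nm}\big)\leq 2^{|D|}(\kappa N^{2ln})^m.$$
The interval $[N^m,N^{m+1}]$ contains at most $N^{(n+1)m+1}$ multiples of $N^{-nm}$. By the
Borel--Cantelli Lemma, for almost every $h$ and all large $m$, we have
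$G_m(t)\leq N^{-nm}$ at each of these points. Since $G_m$ is $2\pi$-Lipschitz, it follows
that $G_m\leq(1+2\pi)N^{-nm}$ on the whole interval. The infinite product is at most $G_m$,
and the lemma is proved.
\end{proof}

\begin{theorem}\label{th_main1}
Let $n\in\bb{N}$, $d\geq 2n+2$ and $2n < s < d-1$. Let $N$ be a sufficiently large even
integer, and let $D\subseteq\{0,2,\dots,N-2\}^{d-1}$ satisfy $|D|\geq N^s$. For
$h\in[0,1]^D$, set
$$E(h) = \Big\{\sum_{k\geq 1}N^{-k}(b_k,h_{b_k}) : b_k\in D\Big\}\subseteq\bb{R}^d.$$
Then

(i) \ $E(h)$ is self-similar and satisfies the strong separation condition;

(ii) for almost every $h$, there exists $f\in I(E(h))$ with $f^n\notin J(E(h))$.
\end{theorem}
\begin{proof}
Set $q = d-1$. The cubes $Q_b = (b + [0,1]^q)/N$, $b\in D$, are pairwise disjoint, even
modulo $\bb{Z}^q$.

(i) The set $E(h)$ is the union of the sets $(E(h) + (b,h_b))/N$, $b\in D$. The set
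indexed by $b$ is contained in $Q_b\times\bb{R}$, so the union is disjoint.

(ii) Choose a smooth $\bb{Z}^q$-periodic function $u$ that is equal to $h_b$ on $Q_b$ for
each $b\in D$, and let
$$F(x) = \sum_{k\geq 1}N^{-k}u(N^{k-1}x), \ \ \ x\in\bb{R}^q.$$
The Fourier series of $u$ converges absolutely, and hence so does that of $F$. If
$x = \sum_k N^{-k}b_k$ with $b_k\in D$ then $N^{k-1}x\in Q_{b_k} + \bb{Z}^q$, and so
$F(x) = \sum_k N^{-k}h_{b_k}$. Thus $E(h)$ lies on the graph of $F$.

Let $\mu$ be the law of $\sum_k N^{-k}(b_k,h_{b_k})$, where the $b_k$ are independent and
uniformly distributed on $D$. For $\xi\in\bb{R}^q$ and $t\in\bb{R}$,
$$|\mu(e_{(\xi,t)})|
= \prod_{k\geq 1}\Big|\frac{1}{|D|}\sum_{b\in D}e\big(N^{-k}(\xi\cdot b + th_b)\big)\Big|
\leq\prod_{k\geq 1}\rho(N^{-k}|t|h).$$
The claim follows from Lemmas \ref{l_decay} and \ref{l_graph}.
\end{proof}

\begin{corollary}\label{c_four}
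For every $d\geq 4$, there exist self-similar subsets of $\bb{R}^d$ that satisfy the strong
separation condition and are not sets of spectral synthesis. Their Hausdorff dimensions
include a dense subset of $[2,d-1]$.
\end{corollary}
\begin{proof}
Let $2 < s < d-1$. For large even $N$ we have $\lceil N^s\rceil\leq(N/2)^{d-1}$, so Theorem
\ref{th_main1} applies with $n = 1$ and $|D| = \lceil N^s\rceil$. The dimension of $E(h)$
is $\log|D|/\log N$, which tends to $s$ as $N\to\infty$.
\end{proof}

These examples use many similarities. At the price of a larger dimension, two suffice. We
will need the following result of P. Shmerkin and B. Solomyak \cite{ss}. There is a set of
Hausdorff dimension zero such that, for every non-real $\lambda$ outside it with
$|\lambda| < 1$ and every non-degenerate i.i.d. sequence $(\epsilon_k)$ with values in
$\{0,1\}$, there is $\gamma > 0$ for which
\begin{equation}\label{eq_ss}
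\Big|\bb{E}\, e\Big(\re\Big(t\sum_{k\geq 0}\epsilon_k\lambda^k\Big)\Big)\Big|
= O(|t|^{-\gamma}), \ \ \ t\in\bb{C},\ |t|\to\infty.
\end{equation}

\begin{theorem}\label{th_two}
Let $n\in\bb{N}$. For all sufficiently large $d$, there exist a contracting linear
similarity $L$ of $\bb{R}^d$ and $v\in\bb{R}^d$ such that the set
$$E = \Big\{\sum_{k\geq 0}\epsilon_kL^kv : \epsilon_k\in\{0,1\}\Big\}$$
is the disjoint union of $LE$ and $v + LE$, and $f^n\notin J(E)$ for some $f\in I(E)$.
\end{theorem}
\begin{proof}
Choose a non-real $\lambda$ with $|\lambda| = 1/3$ for which (\ref{eq_ss}) holds when
$\bb{P}(\epsilon_k = 1) = 1/3$. Since $|\frac{2}{3} + \frac{1}{3}e(s)|\geq e^{-C\|s\|^2}$
for all real $s$, there are $c_0,C_0 > 0$ such that
\begin{equation}\label{eq_log}
\sum_{k\geq 0}\|\re(t\lambda^k)\|^2\geq c_0\log|t| - C_0, \ \ \ t\in\bb{C}\setminus\{0\}.
\end{equation}
Let $q\geq 16n/c_0$ be an integer, $d = q+2$, and $\omega$ a $q$-th root of $\lambda$.
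Identify $\bb{R}^d$ with $\bb{R}^q\oplus\bb{C}$ in such a way that the last coordinate of
$(x,z)$ is $\re z$. Let $u_0,\dots,u_{q-1}$ be the standard basis of $\bb{R}^q$ and let $V$
be the cyclic shift, $Vu_j = u_{j+1}$, with indices taken modulo $q$. Set
$$L(x,z) = (3^{-1/q}Vx,\omega z), \ \ \ v = (u_0,1).$$
Then $L$ is a similarity of ratio $3^{-1/q}$, and the point $\sum_k\epsilon_kL^kv$ has
coordinates
$$x_j = 3^{-j/q}\sum_{k\geq 0}\epsilon_{j+qk}3^{-k} \ \ (0\leq j < q), \ \ \ \ \
z = \sum_{j=0}^{q-1}\sum_{k\geq 0}\epsilon_{j+qk}\,\omega^j\lambda^k.$$
We have $x_0\leq 1/2$ on $LE$ and $x_0\geq 1$ on $v + LE$, so these sets are disjoint. Let
$\chi$ be a smooth $1$-periodic function equal to $0$ on $[0,1/6]$ and to $1$ on
$[1/3,1/2]$. On $E$ we have $\epsilon_{j+qk} = \chi(3^{k-1+j/q}x_j)$, and hence
$$\re z = \sum_{j=0}^{q-1}\sum_{k\geq 0}\re(\omega^j\lambda^k)\,\chi(3^{k-1+j/q}x_j).$$
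The right hand side is an absolutely convergent sum of characters in the variable $x$.

Let $\mu$ be the law of $\sum_k\epsilon_kL^kv$ for independent unbiased digits. At the
character $(x,z)\mapsto e(\xi\cdot x + \re(tz))$, whose last frequency is $\re t$, its
Fourier transform has modulus
$$\prod_{j,k}|\cos\pi s_{j,k}|\leq\exp\Big(-\sum_{j,k}\|s_{j,k}\|^2\Big),
\ \ \mbox{ where } s_{j,k} = 3^{-k-j/q}\xi_j + \re(t\omega^j\lambda^k).$$
Now $s_{j,k} - 3s_{j,k+1} = \re(t_j\lambda^k)$, where $t_j = t\omega^j(1-3\lambda)$, and so
$$\|\re(t_j\lambda^k)\|^2\leq 4\|s_{j,k}\|^2 + 12\|s_{j,k+1}\|^2.$$
Since $1-3\lambda\neq 0$, inequality (\ref{eq_log}) yields
$16\sum_k\|s_{j,k}\|^2\geq c_0\log|t| - C$ for each $j$. The Fourier transform is therefore
$O(|t|^{-n})$ for $|t|\geq 1$, uniformly in $\xi$, and Lemma \ref{l_graph} applies.
\end{proof}


\section{A sampling inequality for $A(\bb{R}^d)$}\label{s_samp}

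This section contains the probabilistic tool needed for the positive result. Let $\alpha$
and $\beta$ be finite random measures on a measurable space $\Omega$. We write
$\alpha\prec\beta$ if
$$\bb{E}\, e^{\alpha(X) - \beta(X)}\leq 1 \ \ \mbox{ for every measurable } X\subseteq\Omega.$$
In this case $\bb{P}(\alpha(X) > \beta(X) + t)\leq e^{-t}$ for each fixed $X$. Our aim is to
compare $L^2(\alpha)$- and $L^2(\beta)$-norms uniformly over a convex family of functions.
The first two lemmas follow the entropic descent method of \cite{bik}; we give the proofs
in the form we need.

Let $\Omega$ be a finite set, $\cl V$ a finite non-empty set of functions
$\Omega\to[-1,1]$, and $J\in\bb{N}$. A \emph{string of length $M$} is a sequence
$\tau = ((\omega_1,t_1),\dots,(\omega_M,t_M))$ with $\omega_i\in\Omega$ and
$t_i\in\{\pm 2^{-j} : 1\leq j\leq J\}$. It determines the probability $\pi_{\tau}$ on
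$\cl V$ for which $\pi_{\tau}(v)$ is proportional to $\exp(\sum_i t_iv(\omega_i))$, and the
function $g_{\tau} = \sum_{v\in\cl V}\pi_{\tau}(v)v$.

\begin{lemma}\label{l_descent}
For every $g$ in the convex hull of $\cl V$, there exist strings $\tau_1,\dots,\tau_J$, of
lengths $M_1,\dots,M_J$, such that

(i) \ $\|g - g_{\tau_j}\|_{\infty}\leq 2^{-j}$ for $j = 1,\dots,J$;

(ii) $\sum_{j=1}^J4^{-j}M_j\leq 3\log|\cl V|$.
\end{lemma}
\begin{proof}
Write $g = \sum_v\lambda_vv$ as a convex combination and let
$\Phi(\tau) = -\sum_v\lambda_v\log\pi_{\tau}(v)$. Then $\Phi\geq 0$, and $\Phi$ takes the
value $\log|\cl V|$ at the empty string. By (\ref{eq_hl}), appending $(\omega,t)$ to $\tau$
changes $\Phi$ by
$$-tg(\omega) + \log\sum_v\pi_{\tau}(v)e^{tv(\omega)}
\leq -t\big(g(\omega) - g_{\tau}(\omega)\big) + t^2/2.$$
Start from the empty string and proceed in rounds $j = 1,\dots,J$. In round $j$, as long as
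there is $\omega$ with $|g(\omega) - g_{\tau}(\omega)| > 2^{-j}$, append
$(\omega,\pm 2^{-j})$, with the sign of $g(\omega) - g_{\tau}(\omega)$. Each such step
lowers $\Phi$ by at least $4^{-j}/2$. Hence round $j$ ends after a finite number $m_j$ of
steps, and $\sum_j4^{-j}m_j\leq 2\log|\cl V|$. The string $\tau_j$ reached at the end of
round $j$ satisfies (i). As $M_j = m_1 + \dots + m_j$, we have
$\sum_j4^{-j}M_j\leq\frac{4}{3}\sum_j4^{-j}m_j$, which gives (ii).
\end{proof}

\begin{lemma}\label{l_finite}
Let $n\geq 2$ be an integer with $|\Omega|\leq n$ and $|\cl V|\leq n$, and suppose that
$\alpha\prec\beta$. With probability at least $1 - 1/n$, every $g$ in the convex hull of
$\cl V$ satisfies
$$\int g^2\, d\alpha\leq C\Big(\int g^2\, d\beta + \log^2n + n^{-2}\alpha(\Omega)\Big),$$
where $C$ is an absolute constant.
\end{lemma}
\begin{proof}
Take $J = \lceil\log_2n\rceil$. There are at most $n^{3M}$ strings of length $M$, and
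$J\leq n$. Set $X_{\tau,j} = \{|g_{\tau}|\geq 3\cdot 2^{-j}\}$. Outside an event of
probability at most $\sum_{M\geq 0}n^{3M+1}n^{-6(M+1)}\leq 1/n$, we have
\begin{equation}\label{eq_sets}
\alpha(X_{\tau,j})\leq\beta(X_{\tau,j}) + 6(M+1)\log n
\end{equation}
for all $M\geq 0$, all strings $\tau$ of length $M$ and all $j\leq J$. Assume that
(\ref{eq_sets}) holds. Given $g$, take $\tau_j$ from Lemma \ref{l_descent} and write
$X_j = X_{\tau_j,j}$. Then
$$\{|g|\geq 4\cdot 2^{-j}\}\subseteq X_j\subseteq\{|g|\geq 2\cdot 2^{-j}\}.$$
Since $|g|\leq 1$, these inclusions give the pointwise inequalities
$$g^2\leq 16\cdot 4^{-J} + 64\sum_{j=1}^J4^{-j}1_{X_j} \ \ \mbox{ and } \ \
\sum_{j=1}^J4^{-j}1_{X_j}\leq g^2/3.$$
Integrate the first with respect to $\alpha$ and the second with respect to $\beta$. By
(\ref{eq_sets}),
$$\int g^2\, d\alpha\leq 16n^{-2}\alpha(\Omega) + 22\int g^2\, d\beta
+ 384\log n\sum_{j=1}^J4^{-j}(M_j+1),$$
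and Lemma \ref{l_descent} (ii) finishes the proof.
\end{proof}

We now pass to the Fourier algebra. Let $H\geq 2$ and $1/H\leq\delta\leq 1$. Let
$\Omega = W\times\Omega_0$, where $W$ is a set with $|W|\leq H$ and $\Omega_0$ is a Borel
subset of $[-H,H]^{d'}$ for some $d'\leq 2d$. Suppose that
$(\sigma_{\omega})_{\omega\in\Omega}$ is a non-random measurable family of finite complex
measures on $\bb{R}^d$, and that $\vartheta : \bb{R}^d\to[0,1]$ is a Borel function, such
that

\smallskip

(S1) $|\sigma_{\omega}(e_{\xi})|\leq\vartheta(\xi)$ for all $\omega$ and $\xi$, and
$\vartheta(\xi)\leq\delta$ if $|\xi| > H$;

(S2) for each $w\in W$, the function $(\xi,y)\mapsto\sigma_{w,y}(e_{\xi})$ on
$B(0,H)\times\Omega_0$ is $H^2$-Lipschitz in each of its two variables.

\begin{proposition}\label{p_samp}
Assume (S1) and (S2), and let $\alpha\prec\beta$ be random measures on $\Omega$. With
probability at least $1 - 1/H$, every $f\in A(\bb{R}^d)$ satisfies
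\begin{eqnarray*}
\int|\sigma_{\omega}(f)|^2\, d\alpha(\omega)
& \leq & C\int|\sigma_{\omega}(f)|^2\, d\beta(\omega)
+ C\Big(\log H\int|\hat f|(\vartheta + \delta)\, d\xi\Big)^2\\
& & +\ C\delta^2\|f\|_A^2\big(\alpha(\Omega) + \beta(\Omega)\big),
\end{eqnarray*}
where $C$ depends only on $d$.
\end{proposition}
\begin{proof}
Partition $B(0,H)$ into non-empty Borel sets $P_i$, and the sets $\{w\}\times\Omega_0$ into
non-empty Borel sets $Q_j$, all of diameter at most $H^{-3}$, using at most $H^C$ sets in
total. Pick $\xi_i\in P_i$ and $\omega_j\in Q_j$. Let $v_i$ be the function on $\Omega$
that takes the value $\sigma_{\omega_j}(e_{\xi_i})$ on $Q_j$, and let
$s_i = \|v_i\|_{\infty}$. By (S1) and (S2), if $\xi\in P_i$ then
$$s_i\leq\vartheta(\xi) + \delta \ \ \mbox{ and } \ \
|\sigma_{\omega}(e_{\xi}) - v_i(\omega)|\leq 2\delta, \ \ \ \omega\in\Omega.$$
Let $\cl V$ consist of $0$ and the functions $\pm s_i^{-1}\re v_i$ and
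$\pm s_i^{-1}\im v_i$, for those $i$ with $s_i > 0$. We regard them as functions on the
finite set of cells $Q_j$.

Given $f\neq 0$, set $g = \sum_i\big(\int_{P_i}\hat f\big)v_i$ and
$[f] = \int|\hat f|(\vartheta + \delta)$. Then
\begin{equation}\label{eq_appr}
|\sigma_{\omega}(f) - g(\omega)|\leq 2\delta\|f\|_A, \ \ \ \omega\in\Omega,
\end{equation}
and $\sum_i\big|\int_{P_i}\hat f\big|s_i\leq[f]$. Hence the real and imaginary parts of
$g/(2[f])$ lie in the convex hull of $\cl V$. Apply Lemma \ref{l_finite} with a suitable
integer $n$ between $H$ and $H^C$. On an event of probability at least $1 - 1/H$, which
does not depend on $f$,
$$\int|g|^2\, d\alpha\leq C\int|g|^2\, d\beta
+ C[f]^2\big(\log^2H + H^{-2}\alpha(\Omega)\big).$$
Since $H^{-1}[f]\leq 2\delta\|f\|_A$, the statement follows from (\ref{eq_appr}).
\end{proof}


\section{The case of randomly perturbed sets}\label{s_rand}

We now turn to constructions with random errors. It costs nothing to let the similarities
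vary from step to step, and we do so.

Fix $m\geq 2$ and $0 < r_-\leq r_+ < 1$. Words are finite sequences of letters from
$\{1,\dots,m\}$; the length of $w$ is $|w|$, and $w|n$ is its prefix of length $n$. For each
non-empty word $w$, let $L_w$ be a linear similarity of $\bb{R}^d$ with ratio in
$[r_-,r_+]$ and let $a_w\in\bb{R}^d$, with $\sup_w|a_w| < \infty$. These data are not
random. The \emph{errors} $Y_w$ are independent random vectors with a common density $p$.
We assume that, for some $K,a,b > 0$,
\begin{equation}\label{eq_noise}
p(y+h)\leq Ke^{a|h|}p(y) \ \mbox{ for all } y,h\in\bb{R}^d, \ \ \mbox{ and } \
\int e^{b|y|}p(y)\, dy < \infty.
\end{equation}
For instance, $p$ may be proportional to $e^{-|y|/\epsilon}$ for any $\epsilon > 0$.

Put $X_w = a_w + Y_w$ and $\Psi_w(x) = X_w + L_wx$. For $|w| = n$, write
$$T_w = \Psi_{w|1}\circ\dots\circ\Psi_{w|n}, \ \ \ \ T_w(x) = x_w + \Lambda_wx,$$
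with $T_w$ the identity map if $w$ is empty. The linear part $\Lambda_w$ and its ratio
$r_w$ are not random, and $x_{wi} = x_w + \Lambda_wX_{wi}$. The \emph{perturbed set} is
$$E = \{\pi(\mathbf{i}) : \mathbf{i}\in\{1,\dots,m\}^{\bb{N}}\}, \ \ \mbox{ where }
\pi(\mathbf{i}) = \lim_{n\to\infty}x_{\mathbf{i}|n},$$
and $\mu$ denotes the image under $\pi$ of the uniform product measure. If $L_w$ and $a_w$
depend only on the last letter of $w$ then $E$ is a randomly perturbed self-similar set in
the sense of \cite{jps, jj}. Constants in this section depend only on $d$, $m$, $r_{\pm}$,
$p$, $\phi$ and a bound for $\sup_w|a_w|$.

The estimates in the next lemma are of a standard kind (compare \cite{kahane_rand}).

\begin{lemma}\label{l_geom}
Almost surely, the limit defining $\pi$ is uniform and $E$ is compact. Moreover, there are
constants $c_1 > 0$ and $0 < \gamma\leq 1$ with the following properties:

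(i) \ \ $R = \sup_w|x_w|$ satisfies $\bb{E}e^{c_1R}\leq C$;

(ii) \ the least number $M$ of unit balls that cover $E$ satisfies $\bb{E}e^{tM}\leq C_t$
for every $t > 0$;

(iii) $U = \sup_{\xi}(1+|\xi|)^{\gamma}|\mu(e_{\xi})|$ satisfies
$\bb{P}(U > t)\leq Ce^{-ct}$ for every $t > 0$.
\end{lemma}
\begin{proof}
Fix $\varrho > 1$ with $\varrho r_+ < 1$, and let $C_1 = \sum_{n\geq 1}r_+^{n-1}\varrho^n$.
By (\ref{eq_noise}), $\bb{P}(|X_w| > t)\leq Ce^{-bt}$.

(i) Let $X = \sup_w\varrho^{-|w|}|X_w|$. For $t\geq 1$ we have
$t\varrho^n\geq(t+\varrho^n)/2$, and so
$$\bb{P}(X > t)\leq C\sum_{n\geq 1}m^ne^{-bt\varrho^n}\leq Ce^{-bt/2}.$$
Since $|x_{wi} - x_w|\leq r_+^{|w|}\varrho^{|w|+1}X$, the convergence is uniform and
$R\leq C_1X$.

(ii) Call $w$ bad if $|X_w| > \varrho^{|w|}$. These events are independent and their
probabilities have sum at most $C$. The number $Z$ of bad words therefore satisfies
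$\bb{E}e^{tZ}\leq\exp(C(e^t-1))$. If $w$ is the longest bad prefix of $\mathbf{i}$ (the
empty word if there is none) then $|\pi(\mathbf{i}) - x_w|\leq C_1$. Hence
$M\leq C(Z+1)$.

(iii) As $p$ is a density, $\tau = \sup_{|\eta|\geq 1}|\int e_{\eta}p| < 1$. By the
independence of the errors along a branch, $|\bb{E}\mu(e_{\eta})|\leq\tau^n$ whenever
$|\eta|\geq r_-^{-n}$. Let $\mu^w$ be the measure constructed as $\mu$ from the data
$(L_{wv},a_{wv},Y_{wv})_v$. Then
$$\mu(e_{\xi}) = m^{-n}\sum_{|w|=n}e_{\xi}(x_w)\,\mu^w(e_{\Lambda_w^*\xi}).$$
Conditionally on the errors $Y_v$ with $|v|\leq n$, the summands are independent. If
$|\xi|\geq r_-^{-2n}$, their conditional means have modulus at most $\tau^n$. By
(\ref{eq_hi}),
$$\bb{P}\big(|\mu(e_{\xi})| > \tau^n + (t+n)m^{-n/2}\big)\leq 4e^{-(t+n)^2/4}.$$
For $n\geq 1$, the shell $r_-^{-2n}\leq|\xi|\leq r_-^{-2n-2}$ has an $m^{-n/2}$-net with at
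most $C^n$ points, and $\xi\mapsto\mu(e_{\xi})$ is $2\pi R$-Lipschitz. Thus, outside an
event of probability at most $Ce^{-t^2/4}$, we have
$$|\mu(e_{\xi})|\leq\tau^n + (t+n+2\pi R)m^{-n/2}$$
on the $n$-th shell, for every $n\geq 1$. If $\gamma\in(0,1]$ is so small that
$r_-^{2\gamma} > \max\{\tau,m^{-1/2}\}$, this gives $U\leq C(1+t+R)$, and (iii) follows
from (i).
\end{proof}

From now on, a superscript $w$ indicates an object constructed from the data
$(L_{wv},a_{wv},Y_{wv})_v$. Thus $T_{wv} = T_w\circ T_v^w$, where
$T_v^w(x) = x_v^w + \Lambda_v^wx$, and $T_v^w(E^{wv})\subseteq E^w$. Lemma \ref{l_geom}
applies to $R^w$, $M^w$ and $U^w$ with the same constants.

For $k\geq 2$, $\xi\neq 0$ and $f\in A(\bb{R}^d)$, set
$$\vartheta_k(\xi) = \min\big\{1,\ k^4\, 2^{-\gamma|k - \log_2|\xi||}\big\}, \ \ \ \
\varepsilon_k(f) = \int|\hat f|\vartheta_k\, d\xi + 2^{-k}\|f\|_A,$$
and let $\vartheta_k(0) = 0$.

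\begin{lemma}\label{l_scales}
For every $f\in A(\bb{R}^d)$, we have $\liminf_{k\to\infty}k\,\varepsilon_k(f) = 0$.
\end{lemma}
\begin{proof}
We claim that $\sum_{k\geq 2}\vartheta_k(\xi)/\log k$ is bounded uniformly in $\xi$. Let
$s = \log_2|\xi|$. If $\gamma|k-s|\geq 8\log_2k$ then
$\vartheta_k(\xi)\leq 2^{-\gamma|k-s|/2}$, and these terms have a bounded sum. Choose
$k_0\geq 6$ such that $8\log_2k\leq\gamma k/2$ for $k\geq k_0$. If $k\geq k_0$ and
$\gamma|k-s| < 8\log_2k$ then $s\geq 3$ and $2s/3\leq k\leq 2s$. There are at most
$1 + 16\gamma^{-1}\log_2(2s)$ such $k$, and each contributes at most $1/\log(2s/3)$. The
claim follows.

Consequently, $\sum_k\varepsilon_k(f)/\log k < \infty$. Since $\sum_k1/(k\log k)$
diverges, the lemma is proved.
\end{proof}

The next proposition is the main step. We use Proposition \ref{p_samp} twice: first to show
that a function vanishing on $E$ is small, in the mean, at the places where $E$ might have
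been, and then to deduce that it is small near $E$ itself.

\begin{proposition}\label{p_key}
Almost surely, for all sufficiently large $k$ and all $f\in I(E)$,
\begin{equation}\label{eq_key}
2^{kd}\int_{E + B(0,2^{-k})}|f\ast\phi_{2^{-k}}|^2\, dx\leq Ck^2\varepsilon_k(f)^2.
\end{equation}
\end{proposition}
\begin{proof}
By the Borel--Cantelli Lemma, it is enough to show that, for large $k$, inequality
(\ref{eq_key}) holds for all $f\in I(E)$ outside an event of probability at most $C2^{-k}$.

Set $r = 2^{-k}$ and $\lambda = 1/r_-$. Let $W$ be the set of words $w$ with $r_w\leq r$
whose proper prefixes $v$ all satisfy $r_v > r$. Every infinite sequence has exactly one
prefix in $W$, so $E = \cup_{w\in W}T_w(E^w)$. Moreover, $|W|\leq 2^{Ck}$, and
$1\leq r/r_w\leq\lambda$ for $w\in W$. Put $\psi_w = \phi_{r/r_w}$, a function supported in
$B(0,\lambda)$, and
$$g_w(y) = (f\ast\phi_r)(T_wy) = \int f(T_wx)\,\psi_w(x-y)\, dx.$$
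The left hand side of (\ref{eq_key}) is at most
$\sum_{w\in W}\int_{E^w + B(0,\lambda)}|g_w|^2$.

Fix $l\in\bb{N}$ with $2ar_+^l\leq c_1$. We have $E^w = \cup_{|u|=l}T_u^w(E^{wu})$, and $l$
does not depend on $k$. It therefore suffices to fix a word $u$ of length $l$ and to prove,
outside an event of probability at most $C2^{-k}$, that
\begin{equation}\label{eq_goal}
\sum_{w\in W}\int_{N_w}|g_w|^2\, dy\leq Ck^2\varepsilon_k(f)^2, \ \ \ f\in I(E),
\end{equation}
where $N_w = T_u^w(E^{wu}) + B(0,\lambda)$. Let $p_w$ be the density of $x_u^w$. It is the
convolution of $p$ with a probability measure, and hence
\begin{equation}\label{eq_pw}
p_w(y+h)\leq Ke^{a|h|}p_w(y), \ \ \ y,h\in\bb{R}^d.
\end{equation}
The proof of (\ref{eq_goal}) has three steps.

\medskip

{\it Step 1. Two families of test measures.}

\medskip

Let $i$ be a letter different from the first letter $u_1$ of $u$, and let $\kappa_w$ be the
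image of $\mu^{wi}$ under $T_i^w$. Let $u' = u'(w)$ be the shortest word of the form
$u11\dots1$ for which $\Lambda_{u'}^w$ has ratio at most $k^{-2}$; for large $k$, this
ratio is at least $r_-k^{-2}$. Set $Z_w = x_{u'}^w$, and let $\nu_w$ be the image of
$\mu^{wu'}$ under $\Lambda_{u'}^w$. Both $\kappa_w$ and the translate of $\nu_w$ by $Z_w$
are probability measures on $E^w$.

By Lemma \ref{l_geom}, outside an event of probability at most $C|W|e^{-ck^2}$, the
variables $R$, $R^w$, $R^{wu'}$, $U^{wi}$ and $U^{wu'}$ are at most $k^2$ for all $w\in W$.
For large $k$ we then have, for every $w\in W$ and every $\eta\in\bb{R}^d$,

\smallskip

(R1) $|x_w|\leq k^2$, \ $\supp\kappa_w\subseteq B(0,k^2)$ and
$|\kappa_w(e_{\eta})|\leq\lambda k^4(1+|\eta|)^{-\gamma}$;

(R2) $\supp\nu_w\subseteq B(0,1)$ and
$|\nu_w(e_{\eta})|\leq\lambda k^4(1+|\eta|)^{-\gamma}$;

(R3) $N_w\subseteq B(0,2k^2)$.

\smallskip

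\noindent Let
$$\Omega = W\times\{(z,y) : |y|\leq 2k^2,\ |z-y|\leq\lambda+1\}, \ \ \ \
\Omega' = W\times B(0,2k^2),$$
and define measures on $\bb{R}^d$ by setting, for bounded continuous $f$,
\begin{eqnarray*}
\sigma_{w,z,y}(f) & = &
\int\psi_w(x+z-y)\big(f(T_w(x+z)) - \kappa_w(f\circ T_w)\big)\, d\nu_w(x),\\
\sigma'_{w,y}(f) & = & \int f(T_wx)\,\psi_w(x-y)\, dx - \kappa_w(f\circ T_w).
\end{eqnarray*}
Put $\delta = 4^{-k}/|W|$ and $H = 2^{C_2k}$, where $C_2\geq 1$ is a large constant. We
claim that, after division by a constant, the family $\sigma$ satisfies (S1) and (S2) on
$\Omega$ with $\vartheta = \vartheta_k$ if (R1) and (R2) hold, and that the family
$\sigma'$ does so on $\Omega'$ if (R1) holds.

Indeed, each of these measures is the image under $T_w$ of a measure $\tilde\sigma$ of
total mass zero and total variation at most $C$, supported in $B(0,3k^2)$. Thus
$|\tilde\sigma(e_{\eta})|\leq C\min\{1,k^2|\eta|\}$. Since
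$1+|\eta|\leq(1+|\zeta|)(1+|\eta+\zeta|)$, condition (R2) gives
\begin{eqnarray*}
\Big|\int\psi_w(x+z-y)e_{\eta}(x+z)\, d\nu_w(x)\Big|
& \leq & \int|\hat\psi_w(\zeta)||\nu_w(e_{\eta+\zeta})|\, d\zeta\\
& \leq & Ck^4(1+|\eta|)^{-\gamma}.
\end{eqnarray*}
The same bound holds for $|\kappa_w(e_{\eta})|$ and $|\hat\psi_w(\eta)|$, and hence for
$|\tilde\sigma(e_{\eta})|$. Now $e_{\xi}\circ T_w$ is a unimodular multiple of $e_{\eta}$,
where $\eta = \Lambda_w^*\xi$ and $r|\xi|/\lambda\leq|\eta|\leq r|\xi|$. The values of our
measures at $e_{\xi}$ are therefore bounded by $C\vartheta_k(\xi)$. If $C_2$ is large then
$|W|\leq H$, $\delta\geq 1/H$, and $\vartheta_k(\xi)\leq\delta$ for $|\xi| > H$. This gives
(S1). Finally, the measures are supported in $B(0,4k^2)$, so their values at $e_{\xi}$ are
$Ck^2$-Lipschitz in $\xi$; by differentiation, they are $C(1+|\xi|)$-Lipschitz in $z$ and
$y$. This gives (S2) for large $k$.

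If $f\in I(E)$ then $f\circ T_w$ vanishes on $E^w$. Consequently,
\begin{equation}\label{eq_van}
\sigma_{w,Z_w,y}(f) = 0 \ \ \mbox{ and } \ \
\int_{\bb{R}^d}\sigma_{w,z,y}(f)\, dz = \sigma'_{w,y}(f) = g_w(y).
\end{equation}

\medskip

{\it Step 2. Outside an event of probability at most $C2^{-k}$,}
\begin{equation}\label{eq_pop}
\sum_{w\in W}\int_{B(0,2k^2)}|g_w|^2p_w\, dy\leq Ck^2\varepsilon_k(f)^2, \ \ \ f\in I(E).
\end{equation}

Condition on all errors except the $Y_{wv}$ with $w\in W$ and $v$ a non-empty prefix of
$u'(w)$. This fixes $T_w$, $\kappa_w$ and $\nu_w$, and decides whether (R1) and (R2) hold;
assume that they do. The vectors $Z_w$ remain independent and keep their distribution.
We have $Z_w = x_u^w + V_w$, where $V_w$ is independent of $x_u^w$ and $|V_w|\leq R^{wu}$.
By (\ref{eq_pw}), Jensen's inequality and Lemma \ref{l_geom} (i), the density $q_w$ of
$Z_w$ satisfies
\begin{equation}\label{eq_qw}
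q_w(z) = \bb{E}\, p_w(z - V_w)\geq K^{-1}e^{-a\bb{E}|V_w|}p_w(z)\geq c\, p_w(z).
\end{equation}

Let $\beta_w$ be the restriction to $\Omega$ of the uniform probability measure on
$\{w\}\times\{Z_w\}\times B(Z_w,\lambda+1)$. Set $\beta = \sum_w\beta_w$ and
$\alpha = \frac{1}{2}\bb{E}\beta$. Since $e^{-t}\leq 1 - t/2$ for $0\leq t\leq 1$, we have
$\bb{E}e^{-\beta_w(X)}\leq e^{-\bb{E}\beta_w(X)/2}$ for every Borel set $X$. By
independence, $\alpha\prec\beta$. Both measures have mass at most $|W|$. By (\ref{eq_van}),
$\int|\sigma_{\omega}(f)|^2d\beta = 0$ for $f\in I(E)$. Proposition \ref{p_samp} shows
that, with conditional probability at least $1 - 1/H$,
$$\int|\sigma_{\omega}(f)|^2\, d\alpha(\omega)\leq Ck^2\varepsilon_k(f)^2,
\ \ \ f\in I(E).$$
The density of $\alpha$ at $(w,z,y)\in\Omega$ is a constant multiple of $q_w(z)$, which is
at least $c\, p_w(y)$ by (\ref{eq_qw}) and (\ref{eq_pw}). By (R2), $\sigma_{w,z,y} = 0$
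when $|z-y| > \lambda+1$. Hence, by (\ref{eq_van}) and the Cauchy--Schwarz inequality,
$$|g_w(y)|^2\leq C\int_{B(y,\lambda+1)}|\sigma_{w,z,y}(f)|^2\, dz.$$
Multiplying by $p_w(y)$, integrating over $y$ and summing over $w$, we obtain
(\ref{eq_pop}).

\medskip

{\it Step 3. Proof of (\ref{eq_goal}).}

\medskip

This time, condition on all errors except those indexed by words that begin with $wu_1$ for
some $w\in W$. This fixes $T_w$ and $\kappa_w$, and decides whether (R1) holds; assume that
it does. The sets $N_w$ remain independent and keep their distribution.

Write $N_w = x_u^w + N_w'$, where $N_w' = \Lambda_u^wE^{wu} + B(0,\lambda)$ is independent
of $x_u^w$. Then $|N_w'|\leq CM^{wu}$ and $N_w'\subseteq B(0,r_+^lR^{wu} + \lambda)$. For a
Borel set $X\subseteq\bb{R}^d$, inequality (\ref{eq_pw}) gives
$$\bb{E}\big(|N_w\cap X|\ \big|\ N_w'\big) = \int_X\int_{N_w'}p_w(y-h)\, dh\, dy
\leq C|N_w'|\, e^{ar_+^lR^{wu}}\int_Xp_w.$$
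Since $e^t\leq 1 + te^t$ for $t\geq 0$, it follows that
$$\bb{E}e^{|N_w\cap X|}
\leq 1 + C\,\bb{E}\Big(|N_w'|\, e^{|N_w'|}\, e^{ar_+^lR^{wu}}\Big)\int_Xp_w
\leq\exp\Big(C_3\int_Xp_w\Big).$$
In the last inequality we used the Cauchy--Schwarz inequality, the choice of $l$, and parts
(i) and (ii) of Lemma \ref{l_geom}.

Let $\alpha'$ and $\beta'$ be the measures on $\Omega'$ whose densities at $(w,y)$ are
$1_{N_w}(y)$ and $C_3p_w(y)$, respectively. By independence, $\alpha'\prec\beta'$, and both
measures have mass at most $Ck^{2d}|W|$. Apply Proposition \ref{p_samp} to the family
$\sigma'$ and use (\ref{eq_van}). With conditional probability at least $1 - 1/H$, every
$f\in I(E)$ satisfies
$$\sum_{w\in W}\int_{N_w\cap B(0,2k^2)}|g_w|^2\, dy
\leq C\sum_{w\in W}\int_{B(0,2k^2)}|g_w|^2p_w\, dy + Ck^2\varepsilon_k(f)^2.$$
The exceptional events of the three steps have total probability at most $C2^{-k}$. Outside
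their union, the last inequality, (R3) and (\ref{eq_pop}) give (\ref{eq_goal}).
\end{proof}

\begin{theorem}\label{th_main2}
Let $d\geq 1$, and suppose that the density of the errors satisfies (\ref{eq_noise}). Then
the perturbed set $E\subseteq\bb{R}^d$ is almost surely a set of spectral synthesis.
\end{theorem}
\begin{proof}
Fix an outcome for which the conclusion of Proposition \ref{p_key} holds, and let
$f\in I(E)$. By Lemma \ref{l_scales}, the left hand side of (\ref{eq_key}) tends to zero
along a subsequence. By Lemma \ref{l_bp}, $f\in J(E)$.
\end{proof}

In particular, the sets of Theorems \ref{th_main1} and \ref{th_two} acquire spectral
synthesis under arbitrarily small perturbations of this kind. On the line, we obtain the
following counterpart of the theorems of Herz and Meyer, in which the arithmetic nature of
$\theta$ plays no role.

\begin{corollary}\label{c_line}
Let $\theta > 2$ and $t > 0$. Let $Y_w$, where $w$ runs over the non-empty words in the
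letters $0$ and $1$, be independent real random variables with density $e^{-|y|}/2$. Then
$$\Big\{\sum_{k\geq 1}(\epsilon_k + tY_{\epsilon_1\dots\epsilon_k})\,\theta^{-k} :
\epsilon_k\in\{0,1\}\Big\}$$
is almost surely a set of spectral synthesis for $A(\bb{R})$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{th_main2} with $m = 2$, $L_wx = x/\theta$ and errors $tY_w/\theta$,
taking for $a_w$ the last letter of $w$ divided by $\theta$.
\end{proof}

\begin{remark}
{\rm (i) By Lemma \ref{l_geom} (iii), the sets in Theorem \ref{th_main2} carry probability
measures whose Fourier transforms vanish at infinity. They are thus not Kronecker sets, and
synthesis for them does not follow from the corresponding result for Kronecker sets
\cite{saeki}.

(ii) The factor $k^2$ in (\ref{eq_key}) comes from the term $\log^2n$ in Lemma
\ref{l_finite}. Lemma \ref{l_scales} becomes false if $k$ is replaced by a higher power of
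$k$, so a bound with a higher power of the logarithm would not suffice for our proof.

(iii) Gaussian errors and compactly supported errors do not satisfy the first condition in
(\ref{eq_noise}), and we make no claim about them.}
\end{remark}


\begin{thebibliography}{99}

\bibitem{bik}
{\sc W. Burstein, A. Iosevich and B. Krause},
{\it Fourier ratio and restricted isometry via entropic descent},
{\rm preprint (2026), arXiv:2609.22568}.

\bibitem{erdos}
{\sc P. Erd\H{o}s},
{\it On the smoothness properties of a family of Bernoulli convolutions},
{\rm Amer. J. Math. 62 (1940), 180--186}.

\bibitem{hr}
{\sc I. Haviv and O. Regev},
{\it The restricted isometry property of subsampled Fourier matrices},
{\rm Geometric aspects of functional analysis, Lecture Notes in Math. 2169, Springer, 2017}.

\bibitem{herz}
{\sc C. S. Herz},
{\it Spectral synthesis for the Cantor set},
{\rm Proc. Nat. Acad. Sci. U.S.A. 42 (1956), 42--43}.

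\bibitem{hoeffding}
{\sc W. Hoeffding},
{\it Probability inequalities for sums of bounded random variables},
{\rm J. Amer. Statist. Assoc. 58 (1963), 13--30}.

\bibitem{jj}
{\sc T. Jordan and N. Jurga},
{\it Self-affine sets with non-compactly supported random perturbations},
{\rm Ann. Acad. Sci. Fenn. Math. 39 (2014), 771--785}.

\bibitem{jps}
{\sc T. Jordan, M. Pollicott and K. Simon},
{\it Hausdorff dimension for randomly perturbed self affine attractors},
{\rm Comm. Math. Phys. 270 (2007), 519--544}.

\bibitem{kahane_abs}
{\sc J.-P. Kahane},
{\it S\'eries de Fourier absolument convergentes},
{\rm Springer, 1970}.

\bibitem{kahane_rand}
{\sc J.-P. Kahane},
{\it Some random series of functions},
{\rm 2nd edition, Cambridge University Press, 1985}.

\bibitem{ks}
{\sc J.-P. Kahane and R. Salem},
{\it Ensembles parfaits et s\'eries trigonom\'etriques},
{\rm Hermann, 1963}.

\bibitem{malliavin}
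{\sc P. Malliavin},
{\it Impossibilit\'e de la synth\`ese spectrale sur les groupes ab\'eliens non compacts},
{\rm Inst. Hautes \'Etudes Sci. Publ. Math. 2 (1959), 61--68}.

\bibitem{meyer}
{\sc Y. Meyer},
{\it Les nombres de Pisot et la synth\`ese harmonique},
{\rm Ann. Sci. \'Ecole Norm. Sup. (4) 3 (1970), 235--246}.

\bibitem{meyer_book}
{\sc Y. Meyer},
{\it Algebraic numbers and harmonic analysis},
{\rm North-Holland, 1972}.

\bibitem{pollard}
{\sc H. Pollard},
{\it The harmonic analysis of bounded functions},
{\rm Duke Math. J. 20 (1953), 499--512}.

\bibitem{rv}
{\sc M. Rudelson and R. Vershynin},
{\it On sparse reconstruction from Fourier and Gaussian measurements},
{\rm Comm. Pure Appl. Math. 61 (2008), 1025--1045}.

\bibitem{saeki}
{\sc S. Saeki},
{\it Spectral synthesis for the Kronecker sets},
{\rm J. Math. Soc. Japan 21 (1969), 549--563}.

\bibitem{schreiber}
{\sc J.-P. Schreiber},
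{\it Nombres de Pisot et travaux d'Yves Meyer},
{\rm S\'eminaire Bourbaki 1969/70, exp. no. 379, 269--279}.

\bibitem{schwartz}
{\sc L. Schwartz},
{\it Sur une propri\'et\'e de synth\`ese spectrale dans les groupes non compacts},
{\rm C. R. Acad. Sci. Paris 227 (1948), 424--426}.

\bibitem{ss}
{\sc P. Shmerkin and B. Solomyak},
{\it Absolute continuity of complex Bernoulli convolutions},
{\rm Math. Proc. Cambridge Philos. Soc. 161 (2016), 435--453}.

\bibitem{varopoulos}
{\sc N. Th. Varopoulos},
{\it Spectral synthesis on spheres},
{\rm Proc. Cambridge Philos. Soc. 62 (1966), 379--387}.

\end{thebibliography}
\end{document}
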